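\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The local degree and the Petrovskii inequality for map germs in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Petrovskii inequality bounds the degree of a homogeneous map $\R^3\to\R^3$ in terms of the degrees of its components.
We prove the same inequality for every finite map germ, with the three degrees replaced by the successive ratios of the mixed multiplicities.
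In particular a germ of multiplicity $\mu$ has degree at most $(3\mu^{2/3}+1)/4$, with equality for suitable germs whenever $\mu$ is an odd cube.
This is the sharp form of the Eisenbud--Levine--Teissier inequality in dimension three.
An application to real surface singularities is given.
\end{abstract}

\noindent\textbf{Introduction.}\\
Let $f\colon(\R^n,0)\to(\R^n,0)$ be an analytic map germ whose local algebra $Q$ has finite dimension $\mu$.
The local topological degree of $f$ is denoted by $\deg f$.

D.~Eisenbud and H.~Levine \cite{EL} and G.~Khimshiashvili \cite{Khi} identified $\deg f$ with the signature of a quadratic form on $Q$; we recall their theorem in the Appendix.
From it and B.~Teissier's inequalities between mixed multiplicities \cite{T2}, Eisenbud and Levine obtained
\begin{equation}\label{eq:EL}
|\deg f|\le\mu^{1-1/n}.
\end{equation}
For $n=2$ the complex power maps show that this cannot be improved.
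For $n\ge3$ a better bound is known when $f$ is homogeneous.
V.~Arnold \cite{A} showed that the inequalities of I.~Petrovskii \cite{P} and O.~Oleinik on real algebraic hypersurfaces are bounds for the degree of such maps.
A.~Khovanskii \cite{Kho} treated components of unequal degrees and proved that the bounds are attained.
For three forms of odd degree $d$ the bound is $(3d^2+1)/4$, whereas (\ref{eq:EL}) gives $d^2$.
This raises the problem of finding the optimal inequality for germs that carry no grading.

In this paper we solve this problem for $n=3$.

To a germ $f$ in three variables we attach rational numbers $a\le b\le c$ with $abc=\mu$.
They are the degrees of the components when $f$ is homogeneous.
Our main results are Theorem~\ref{thm:alg} and Theorem~\ref{thm:deg}.
The first bounds the dimension of a general hyperplane section of $Q$ by the \textit{Petrovskii number} $\Pi(a,b,c)$.
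The second is its topological consequence
$$|\deg f|\le\Pi(a,b,c)\le\frac{3\mu^{2/3}+1}{4}.$$
The first inequality is attained for all positive integers $a\le b\le c$ with odd sum (Proposition~\ref{prop:sharp}).
So the best constant in (\ref{eq:EL}) for $n=3$ and large $\mu$ is $3/4$.

For graded $Q$, Theorem~\ref{thm:alg} amounts to the weak Lefschetz theorem of T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe \cite{HMNW}.
We take from their work the idea of applying the Grauert--M\"ulich theorem to the bundle of syzygies.
Without a grading this bundle lives only on a punctured neighbourhood of the origin.
We extend it across the exceptional plane of the blow-up by elementary modifications, following S.~Langton \cite{La} and X.~Chen and S.~Sun \cite{CS}.
The cohomology of the extension then bounds $\mu$ from below by a moment of the Hilbert function of a module in two variables, and this Hilbert function is controlled by the mixed multiplicities.

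The argument uses that the bundle of syzygies has rank two.
It does not determine the optimal inequality for $n\ge4$.

As an application we bound the Euler characteristic of the real Milnor fiber of a surface singularity by the Milnor numbers of its linear sections.
For a cone this is Petrovskii's inequality for plane curves.

\section{Definitions}
Let $R=\C[[x,y,z]]$, with maximal ideal $\m$.
Let $f=(f_1,f_2,f_3)$ be a triple generating an $\m$-primary ideal $I$, and put
$$Q=R/I,\qquad \mu=\dim_{\C}Q.$$
The $f_i$ form a regular sequence, so $Q$ is a Gorenstein algebra.
For a real analytic germ these symbols refer to its complexified Taylor series, and the germ is called \textit{finite} if $\mu<\infty$.

A condition holds for a \textit{general} linear form $\ell$ if it holds on a non-empty Zariski open set of linear forms.
For general $\ell$ we put
$$s=\dim_{\C}Q/\ell Q .$$
The \textit{mixed multiplicities} of $I$ are the following numbers (see \cite{T1}).
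The number $e_1$ is the order of $I$, that is, the largest $k$ with $I\subset\m^k$.
The number $e_2$ is the Hilbert--Samuel multiplicity of the image of $I$ in $R/\ell R$ for general $\ell$.
It equals the colength in $R/\ell R$ of two general linear combinations of the $f_i$.
Finally $e_3=\mu$.
We set
$$a=e_1,\qquad b=e_2/e_1,\qquad c=e_3/e_2 .$$
Teissier's inequalities \cite{T2} state that $e_1^2\le e_2$ and $e_2^2\le e_1e_3$.
In other words
\begin{equation}\label{eq:abc}
1\le a\le b\le c .
\end{equation}

\begin{dfn}
For real numbers $1\le a\le b\le c$, the Petrovskii number is
$$\Pi(a,b,c)=\begin{cases}
ab-\dfrac{(a+b-c)^2-1}{4}&\text{if }c<a+b-1,\\[2mm]
ab&\text{if }c\ge a+b-1.
\end{cases}$$
\end{dfn}

Let $U=\operatorname{Spec}R\setminus\{\m\}$, and let $B\to\operatorname{Spec}R$ be the blow-up of $\m$.
Its exceptional divisor is $E\cong\mathbb{P}^2$, and we identify $U$ with $B\setminus E$.
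We write $\cO(1)=\cO_B(-E)$.
This line bundle is relatively ample, is trivialized on $U$, and restricts to $\cO_E(1)$.
For a sheaf $\cV$ on $B$ we put $\cV(t)=\cV\otimes\cO(1)^{\otimes t}$.

In sections 2 and 3 we obtain a lower bound for $\mu$ in terms of a Hilbert function and find restrictions on this function.
The two are combined in section 4.

\section{The syzygy bundle}
Let $S$ be the kernel of the map $R^3\to R$ given by $f$.
It is generated by the Koszul syzygies
$$\sigma_1=(0,f_3,-f_2),\qquad\sigma_2=(-f_3,0,f_1),\qquad\sigma_3=(f_2,-f_1,0).$$
On $U$ it defines a vector bundle $\cS$ of rank two, with an exact sequence
$$0\to\cS\to\cO_U^3\to\cO_U\to0 .$$
Since $H^0(U,\cO)=R$ and $H^1(U,\cO)=0$, we have
$$H^0(U,\cS)=S,\qquad H^1(U,\cS)=Q .$$

The cross product of two local sections $\sigma,\sigma'$ of $\cS$ is a multiple of the vector $f$.
We define $\langle\sigma,\sigma'\rangle$ by
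$$\sigma\times\sigma'=\langle\sigma,\sigma'\rangle f .$$
This is a perfect alternating pairing $\cS\otimes\cS\to\cO_U$.
A direct computation gives
\begin{equation}\label{eq:pair}
\langle\sigma_1,\sigma_2\rangle=f_3,\quad
\langle\sigma_2,\sigma_3\rangle=f_1,\quad
\langle\sigma_3,\sigma_1\rangle=f_2,\quad
\langle\sigma_3,(g_1,g_2,g_3)\rangle=-g_3 .
\end{equation}

\begin{lem}\label{lem:cup}
Let $\mathfrak a$ and $\mathfrak b$ be submodules of $H^1(U,\cS)$ whose cup product in $H^2(U,\cO)$, taken with respect to $\langle\ ,\ \rangle$, is zero.
Then $\dim\mathfrak a+\dim\mathfrak b\le\mu$.
\end{lem}
\begin{proof}
Use the affine cover of $U$ by the sets $\{f_i\ne0\}$, and let $v_1,v_2,v_3$ be the standard basis of $R^3$.
The class $\eta$ corresponding to $1\in Q$ is represented by the cocycle $\eta_{ij}=v_j/f_j-v_i/f_i$.
We have $\eta_{12}\times\eta_{23}=f/(f_1f_2f_3)$, so $\eta\cup\eta$ is the class of $1/(f_1f_2f_3)$.
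As $f$ is a regular sequence, the annihilator of this class is $I$.
The cup product is $R$-bilinear, so the hypothesis means that $\mathfrak a\mathfrak b=0$ as ideals of $Q$.
In the Gorenstein algebra $Q$ the annihilator of $\mathfrak a$ has dimension $\mu-\dim\mathfrak a$.
\end{proof}

A torsion-free sheaf $\cG$ of rank two on $E$ is \textit{semistable} if $2\deg\mathcal L\le\deg\cG$ for every subsheaf $\mathcal L$ of rank one.
The next lemma is the rank two case of the existence of optimal extensions in \cite{CS}.
We include its short proof.

\begin{lem}\label{lem:ext}
There are a reflexive sheaf $\cV$ on $B$ extending $\cS$ and a number $\eps\in\{0,1\}$ such that $\cG=\cV|_E$ is torsion-free and semistable of degree $-\eps$.
\end{lem}
\begin{proof}
Start with any reflexive extension $\cV$, for example the double dual of the pull back of $S$.
A reflexive sheaf has depth at least two at points of codimension at least two, so $\cG=\cV|_E$ is torsion-free.
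Let $\gamma$ be the maximum of $2\deg\mathcal L-\deg\cG$ over subsheaves $\mathcal L$ of rank one.

Suppose $\gamma\ge1$.
Choose a saturated $\mathcal L$ attaining the maximum and put $\mathcal N=\cG/\mathcal L$.
Then $\deg\mathcal L=\deg\mathcal N+\gamma$.
Let $\cV_1$ be the kernel of $\cV\to\mathcal N$.
It extends $\cS$, and it is reflexive because $\mathcal N$ is torsion-free on $E$.
The inclusions $\cV_1(1)\subset\cV(1)\subset\cV_1$ give an exact sequence
$$0\to\mathcal N(1)\to\cV_1|_E\to\mathcal L\to0 .$$
A subsheaf of rank one of $\cV_1|_E$ injects into $\mathcal N(1)$ or into $\mathcal L$, so its degree is at most $\deg\mathcal L$.
On the other hand $\deg\cV_1|_E=\deg\cG+1$.
Thus replacing $\cV$ by $\cV_1$ lowers $\gamma$ by at least one.

After finitely many steps $\gamma\le0$.
A twist by a power of $\cO(1)$ then makes the degree $0$ or $-1$.
\end{proof}

We fix such a sheaf $\cV$ and put
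$$\lambda(t)=\dim H^1(B,\cV(t)).$$
These numbers are finite because $B\to\operatorname{Spec}R$ is proper and is an isomorphism over $U$.

\begin{prop}\label{prop:half}
$\mu\ge\lambda(-1)+\lambda(\eps-1)$.
\end{prop}
\begin{proof}
By semistability $H^0(E,\cG(t))=0$ for $t\le-1$.
For these $t$ the sequence
$$0\to\cV(t+1)\to\cV(t)\to\cG(t)\to0$$
shows that $H^1(B,\cV(t+1))\to H^1(B,\cV(t))$ is injective.
Since $U$ is the complement of the Cartier divisor $E$, the direct limit of these groups as $t\to-\infty$ is $H^1(U,\cS)$.
Therefore $H^1(B,\cV(t))$ is a submodule of $H^1(U,\cS)$ for all $t\le0$.

The determinant of $\cV$ is a line bundle, and $\langle\ ,\ \rangle$ trivializes it on $U$.
This trivialization identifies it with a power of $\cO(1)$.
Restriction to a general line in $E$ shows that the exponent is $-\eps$.
Hence $\langle\ ,\ \rangle$ extends to a pairing
$$\cV(-1)\otimes\cV(\eps-1)\to\cO(-2).$$
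We have $H^2(E,\cO_E(t))=0$ for $t\ge-2$, so Serre vanishing and descending induction on $t$ give $H^2(B,\cO(-2))=0$.
Lemma~\ref{lem:cup} now applies to $H^1(B,\cV(-1))$ and $H^1(B,\cV(\eps-1))$.
\end{proof}

\section{The restriction to a general plane}
Let $\ell$ be a general linear form.
Put $R'=R/\ell R$, let $\n$ be its maximal ideal, and let $U'$ be its punctured spectrum.
The zero divisor of $\ell$, regarded as a section of $\cO(1)$, is the blow-up $B'$ of $\n$.
Its exceptional curve $E'=B'\cap E$ is a general line in $E$.

The reflexive sheaf $\cV$ is locally free away from finitely many points of $E$, and $E'$ avoids them.
So $\cV'=\cV|_{B'}$ is a vector bundle.
The double dual of $\cG$ is a semistable bundle on $E$.
By the Grauert--M\"ulich theorem (Theorem~\ref{thm:GM}),
$$\cV'|_{E'}\cong\cO_{E'}\oplus\cO_{E'}(-\eps).$$

\begin{lem}\label{lem:split}
We have $\cV'\cong\cO_{B'}\oplus\cO_{B'}(-\eps)$, and $H^1(B',\cV'(t))=0$ for $t\ge0$.
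\end{lem}
\begin{proof}
Suppose that a bundle $\mathcal H$ on $B'$ restricts on $E'$ to a sum of line bundles of degrees at least $-1$.
Then Serre vanishing and descending induction give $H^1(B',\mathcal H(t))=0$ for $t\ge0$.
Taking $\mathcal H=\cV'$ proves the second assertion.

Now take $\mathcal H=\mathcal{H}om(\cO_{B'}\oplus\cO_{B'}(-\eps),\cV')$.
Since $H^1(B',\mathcal H(1))=0$, the given isomorphism on $E'$ lifts to a homomorphism on $B'$.
The locus where the lift is not invertible is closed and misses $E'$.
It is empty, because $B'$ is proper over a local scheme.
\end{proof}

Put $L=H^0(U',\cS|_{U'})$.
This is the module of syzygies of $f_1,f_2,f_3$ over $R'$.
By Lemma~\ref{lem:split} it has a basis $\tau_1,\tau_2$ such that for $t\ge0$
$$L^t:=H^0(B',\cV'(t))=\n^{t}\tau_1\oplus\n^{t-\eps}\tau_2 ,$$
where $\n^{i}=R'$ for $i\le0$.
In particular $L^0=L$.
The associated graded module of this filtration is free over $\operatorname{gr}_\n R'$, and
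$$w_j:=\dim L^j/L^{j+1}=2j+2-\eps\qquad(j\ge0).$$
The function $\langle\tau_1,\tau_2\rangle$ has no zero on $U'$, so it is a unit of $R'$.

Let $K\subset L$ be the image of $S$.
It is generated by the images of $\sigma_1,\sigma_2,\sigma_3$, which we denote by the same letters.
Put $M=L/K$.
The cohomology sequence of
$$0\to\cS\stackrel{\ell}{\to}\cS\to\cS|_{U'}\to0$$
identifies $M$ with the kernel of $\ell$ on $Q$, so $\dim M=s$.
Let $M^t$ be the image of $L^t$ in $M$, and set
$$H(j)=\dim M^j/M^{j+1}\qquad(j\ge0).$$

\begin{prop}\label{prop:moment}
We have $\ s=\sum_{j\ge0}H(j)\ $ and $\ \mu\ge\sum_{j\ge0}w_jH(j)$.
\end{prop}
\begin{proof}
The first formula holds because $M^0=M$ and $M^t=0$ for large $t$.

Let $t\ge0$.
Multiplication by $\ell$ gives an exact sequence
$$0\to\cV(t-1)\to\cV(t)\to\cV'(t)\to0 .$$
By Lemma~\ref{lem:split} we obtain the exact sequence
$$H^0(B,\cV(t))\to L^t\to H^1(B,\cV(t-1))\to H^1(B,\cV(t))\to0 .$$
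Since $H^0(B,\cV(t))\subset H^0(U,\cS)=S$, the image of the first map lies in $K\cap L^t$.
Hence
$$\lambda(t-1)-\lambda(t)\ge\dim M^t=\sum_{j\ge t}H(j).$$
Summing over $t\ge0$ and over $t\ge1$ gives
$$\lambda(-1)\ge\sum_j(j+1)H(j),\qquad\lambda(0)\ge\sum_jjH(j).$$
The inequality now follows from Proposition~\ref{prop:half}.
\end{proof}

We next restrict the shape of $H$.
Choose general linear coordinates $y,z$ of $R'$, and put
$$\kappa(j)=\dim(K\cap L^j)/(K\cap L^{j+1}),\qquad\text{so that}\quad H(j)=w_j-\kappa(j).$$
The following lemma is a version for modules of F.~S.~Macaulay's bound \cite{Ma} on the Hilbert function of two plane curve germs.

\begin{lem}\label{lem:slope}
$H(j+1)\ge H(j)-1$ for all $j\ge0$.
\end{lem}
\begin{proof}
Put $N_j=K/(K\cap L^{j+1})$.
If $g\in L$ and $yg\in L^{j+1}$, then $g\in L^j$.
So the kernel of $y$ on $N_j$ has dimension $\kappa(j)$, and therefore $\dim N_j/yN_j=\kappa(j)$.

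The kernel of the surjection $N_{j+1}/yN_{j+1}\to N_j/yN_j$ is the image of $K\cap L^{j+1}$.
It is annihilated by $z$.
Now $N_{j+1}/yN_{j+1}$ is a $\C[[z]]$-module with three generators, so the kernel of $z$ on it has dimension at most three.
Thus $\kappa(j+1)-\kappa(j)\le3$.
Since $w_{j+1}-w_j=2$, the lemma follows.
\end{proof}

The mixed multiplicities enter through two upper bounds for $H$.

\begin{lem}\label{lem:order}
$H(j)\le a$ for all $j\ge0$.
\end{lem}
\begin{proof}
We have $yM^j\subset M^{j+1}$.
An endomorphism of a finite-dimensional space has kernel and cokernel of equal dimension, so
$$H(j)\le\dim M^j/yM^j=\dim\ker(y|_{M^j})\le\dim\ker(y|_M)=\dim M/yM .$$
Some $f_i$ has order $a$.
As $\ell$ and $y$ are general, its image in $R'/yR'=\C[[z]]$ also has order $a$.
By (\ref{eq:pair}), two of the Koszul syzygies have determinant $f_i$, up to a unit, with respect to the basis $\tau_1,\tau_2$.
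Modulo $y$ they generate a submodule of $L/yL$ of colength $a$.
Hence $\dim M/yM\le a$.
\end{proof}

\begin{lem}\label{lem:link}
We have $s\le e_2$.
If $\xi=\sqrt{4(e_2-s)+1}$, then
$$H(j)\le\frac{w_j+\xi}{2}\qquad\text{for all }j\ge0 .$$
\end{lem}
\begin{proof}
Let $p\ge0$ be the largest integer with $K\subset L^p$, and choose $g\in K\setminus L^{p+1}$.
For $j\ge p$, the products of $g$ with the monomials of degree $j-p$ are linearly independent in $L^j/L^{j+1}$.
So $\kappa(j)\ge j-p+1$, and this is trivially true for $j<p$.
Therefore
\begin{equation}\label{eq:p}
H(j)\le w_j-(j-p+1)=\frac{w_j+(2p-\eps)}{2}.
\end{equation}

Replace the $f_i$ by general linear combinations.
This changes $S$ by an automorphism of $R^3$ and does not affect $p$ or $H$.
Now $\dim R'/(f_1,f_2)=e_2$ and $\dim R'/(f_1,f_2,f_3)=s$.
Hence
$$e_2-s=\dim R'/J,\qquad J=\{g\in R'\,;\,gf_3\in(f_1,f_2)\}.$$
The ideal $J$ consists of the third coordinates of the elements of $L$.
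By (\ref{eq:pair}) it equals $\langle\sigma_3,L\rangle$.
If $\sigma_3=\alpha\tau_1+\beta\tau_2$, this says that $J=(\alpha,\beta)$.

Since $\sigma_3\in L^p$, we have $\alpha\in\n^p$ and $\beta\in\n^{p-\eps}$.
The intersection number of two plane curve germs is at least the product of their orders, so
$$e_2-s\ge p(p-\eps)\ge0 .$$
It follows that $(2p-\eps)^2=4p(p-\eps)+\eps\le\xi^2$.
Together with (\ref{eq:p}) this proves the lemma.
\end{proof}

\section{Main theorems}
We can now give the two main results.
The numbers $s,a,b,c$ are those of section 1.

\begin{thm}\label{thm:alg}
Let $f_1,f_2,f_3$ generate an $\m$-primary ideal of $\C[[x,y,z]]$. Then
$$s\le\Pi(a,b,c).$$
\end{thm}

\begin{thm}\label{thm:deg}
Let $f\colon(\R^3,0)\to(\R^3,0)$ be a finite analytic map germ of multiplicity $\mu$. Then
$$|\deg f|\le\Pi(a,b,c)\le\frac{3\mu^{2/3}+1}{4}.$$
If $|\deg f|=(3\mu^{2/3}+1)/4$, then $\mu=d^3$ for an odd integer $d$, and all components of $f$ vanish to order $d$.
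\end{thm}

We first replace the sequence $H$ by a function of a real variable.

\begin{lem}\label{lem:h}
There is a continuous, compactly supported function $h\ge0$ on $[0,\infty)$ with the following properties:\\
$(1)$ $h(r)\le\min\{2r,\ r+\xi/2,\ a\}$;\\
$(2)$ $h(r)+r$ is non-decreasing;\\
$(3)$ $\int_0^\infty h(r)\,dr\ge s-\frac14$ and $\int_0^\infty2r\,h(r)\,dr\le\mu$.
\end{lem}
\begin{proof}
Put $r_j=w_j/2=j+1-\eps/2$.
Let $h$ be the piecewise linear function with nodes $0,r_0,r_1,\ldots$ and values $h(0)=0$ and $h(r_j)=H(j)$.

The three bounds in (1) are linear, so it is enough to check them at the nodes.
There they follow from $H(j)\le w_j$ and from Lemmas~\ref{lem:link} and~\ref{lem:order}.
Property (2) follows from Lemma~\ref{lem:slope}.

Write $h=\sum_jH(j)\varphi_j$, where $\varphi_j$ is the piecewise linear function equal to $1$ at $r_j$ and to $0$ at the other nodes.
Unless $(\eps,j)=(1,0)$, the graph of $\varphi_j$ is a symmetric triangle of base two.
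Then $\int\varphi_j=1$ and $\int2r\varphi_j=w_j$.
In the remaining case
$$\int\varphi_0=\frac34,\qquad\int2r\varphi_0=\frac16+\frac56=1=w_0,\qquad H(0)\le1 .$$
So (3) follows from Proposition~\ref{prop:moment}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:alg}.}
By Lemma~\ref{lem:link} we have $s\le e_2=ab$ and
$$s=ab-\frac{\xi^2-1}{4}.$$
It therefore suffices to prove
\begin{equation}\label{eq:goal}
c\ge a+b-\xi .
\end{equation}
If $\xi\ge a$, this follows from $c\ge b$.

Suppose $\xi<a$, and put
$$r'=\frac\xi2,\qquad r''=a-\frac\xi2,\qquad r'''=b-\frac\xi2,\qquad\rho=r'+r''+r''' .$$
By (\ref{eq:abc}) we have $0<r'\le r''\le r'''<\rho$.
We compare $h$ with
$$h^*(r)=\min\{2r,\ r+\xi/2,\ a,\ \max(\rho-r,0)\}.$$
This function has slopes $2,1,0,-1,0$, with corners at $r',r'',r''',\rho$.
Integrating by parts twice gives
\begin{align*}
\int_0^\infty h^*\,dr&=\frac{\rho^2-r'^2-r''^2-r'''^2}{2}=ab-\frac{\xi^2}{4}=s-\frac14,\\
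\int_0^\infty2r\,h^*\,dr&=\frac{\rho^3-r'^3-r''^3-r'''^3}{3}\\
&=(r'+r'')(r'+r''')(r''+r''')=ab\,(a+b-\xi).
\end{align*}
In particular $\int(h-h^*)\ge0$ by Lemma~\ref{lem:h}\,(3).

We claim that $\int r(h-h^*)\ge0$.
If $h\le h^*$ everywhere, then $h=h^*$ and there is nothing to prove.
Otherwise let $r_*$ be the infimum of the set $\{h>h^*\}$.
At a point $r$ of this set, Lemma~\ref{lem:h}\,(1) forces $h^*(r)=\max(\rho-r,0)$, so $h(r)+r>\rho$.
By (2) the last inequality persists to the right of $r$.
Hence $h\ge h^*$ on $[r_*,\infty)$, while $h\le h^*$ on $[0,r_*]$.
Therefore
$$\int r(h-h^*)\,dr\ge r_*\int(h-h^*)\,dr\ge0 ,$$
as claimed.

Using (3) again we obtain
$$abc=\mu\ge\int2r\,h\,dr\ge\int2r\,h^*\,dr=ab\,(a+b-\xi),$$
which is (\ref{eq:goal}).\qed

\medskip
For the second theorem we need an elementary inequality.

\begin{lem}\label{lem:schur}
For $1\le a\le b\le c$ we have $4\,\Pi(a,b,c)\le3(abc)^{2/3}+1$.
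Equality is possible only if $a=b=c$.
\end{lem}
\begin{proof}
If $c\ge a+b$, then $abc\ge2(ab)^{3/2}$.
Hence $\Pi=ab\le2^{-2/3}(abc)^{2/3}$, and $2^{-2/3}<3/4$.

If $c<a+b$, both cases of the definition give
$$4\Pi\le4ab-(a+b-c)^2+1=2(ab+bc+ca)-a^2-b^2-c^2+1 .$$
Put $X=a^{2/3}$, $Y=b^{2/3}$ and $Z=c^{2/3}$.
Schur's inequality and the inequality of arithmetic and geometric means give
\begin{align*}
a^2+b^2+c^2+3(abc)^{2/3}&=X^3+Y^3+Z^3+3XYZ\\
&\ge XY(X+Y)+YZ(Y+Z)+ZX(Z+X)\\
&\ge2(ab+bc+ca).
\end{align*}
The last step is strict unless $X=Y=Z$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:deg}.}
Real linear forms are Zariski dense among complex ones, so there is a real $\ell$ with $\dim Q/\ell Q=s$.
Multiplication by $\ell$ on the real local algebra is nilpotent.
It is also self-adjoint for the form of Theorem~\ref{thm:ELK}.
By that theorem and Lemma~\ref{lem:sign} we get $|\deg f|\le s$.
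The inequalities now follow from Theorem~\ref{thm:alg} and Lemma~\ref{lem:schur}.

If $|\deg f|=(3\mu^{2/3}+1)/4$, then $a=b=c$.
So $\mu=d^3$, where $d=a$ is the order of $I$.
Since $(3d^2+1)/4$ is an integer, $d$ is odd.
The colength $\mu$ is at least the product of the orders of the $f_i$, so each of these orders is exactly $d$.\qed

\medskip
Theorem~\ref{thm:alg} also has a purely algebraic consequence.

\begin{cor}
Every ideal of $Q$ can be generated by at most $\Pi(a,b,c)$ elements, and hence by at most $(3\mu^{2/3}+1)/4$ elements.
\end{cor}
\begin{proof}
For an ideal $\mathfrak a$ we have
$$\dim\mathfrak a/\m\mathfrak a\le\dim\mathfrak a/\ell\mathfrak a=\dim\ker(\ell|_{\mathfrak a})\le s .\qedhere$$
\end{proof}

\section{The sharpness of the bound}
The homogeneous examples below are of the kind used by Khovanskii \cite{Kho}.
We compute their degrees directly.

\begin{prop}\label{prop:sharp}
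Let $1\le a\le b\le c$ be integers with $a+b+c$ odd.
There is a finite polynomial germ $f\colon(\R^3,0)\to(\R^3,0)$ with mixed multiplicities $a$, $ab$, $abc$ and with $|\deg f|=\Pi(a,b,c)$.
\end{prop}
\begin{proof}
Put $q=(a+b-c-3)/2$, which is an integer, and set
$$f_1=\prod_{i=1}^a(x-iz),\quad f_2=\prod_{j=1}^b(y-jz),\quad
f_3=\prod_{k=1}^c\Bigl(x+y-\bigl(q+k+\tfrac32\bigr)z\Bigr).$$
The complex zero set of $(f_1,f_2)$ consists of the $ab$ lines spanned by the points $(i,j,1)$, and $f_3$ does not vanish at these points.
So $f$ is finite, $e_3=abc$ and $e_1=a$.
On a general plane $f_1,f_2$ generate an ideal of colength $ab$.
The integral closure of this ideal contains all forms of degree at least $b$, in particular $f_3$.
Hence $e_2=ab$.

The preimage of the two points $(0,0,\pm1)$ meets each of the $ab$ real lines in a pair of opposite points.
The Jacobian determinant is homogeneous of even degree $a+b+c-3$, so it has the same sign at both.
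By Euler's identity its value at $(i,j,1)$ is $c\,f_3\,\partial_xf_1\,\partial_yf_2$.
Therefore
$$\deg f=\pm\sum_{i=1}^a\sum_{j=1}^b(-1)^{i+j}\operatorname{sign}f_3(i,j,1).$$

A term of this sum depends only on $m=i+j-1$, which runs from $1$ to $a+b-1$.
The sign of $f_3$ changes exactly when $m$ passes from $q+k$ to $q+k+1$ with $1\le k\le c$.
So the terms with $q+1\le m\le q+c+1$ all have the same sign, and outside this range the signs alternate with $m$.

If $c\ge a+b-1$, the range contains all values of $m$, and $|\deg f|=ab$.
Otherwise $0\le q<a-1$.
There are then $q$ values of $m$ below the range, carrying $1,\ldots,q$ terms, and $q+1$ values above it, carrying $q+1,\ldots,1$ terms.
The number of terms of the opposite sign is
$$\bigl(q+(q-2)+\cdots\bigr)+\bigl((q+1)+(q-1)+\cdots\bigr)=\frac{(q+1)(q+2)}{2}.$$
Hence
$$|\deg f|=ab-(q+1)(q+2)=ab-\frac{(a+b-c)^2-1}{4}.\qedhere$$
\end{proof}

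\begin{cor}
Let $D(\mu)$ be the largest degree of a finite germ $(\R^3,0)\to(\R^3,0)$ of multiplicity at most $\mu$.
Then $D(d^3)=(3d^2+1)/4$ for every odd $d$, and
$$D(\mu)=\tfrac34\mu^{2/3}+O(\mu^{1/3}).$$
\end{cor}
\begin{proof}
The upper bounds come from Theorem~\ref{thm:deg}.
For the lower bounds use Proposition~\ref{prop:sharp} with $a=b=c=d$, where $d$ is the largest odd integer with $d^3\le\mu$.
Changing the sign of one component makes the degree positive if necessary.
\end{proof}

We do not claim that $\Pi(a,b,c)$ is attained when $b$ or $c$ is not an integer.

\section{Real surface singularities}
Let $g\colon(\R^3,0)\to(\R,0)$ be an analytic germ whose complexification has an isolated critical point at the origin.
Let $\mu^{(3)}$ be its Milnor number.
Let $\mu^{(2)}$ and $\mu^{(1)}$ be the Milnor numbers of its restrictions to a general complex plane and line through the origin.
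Thus $\mu^{(1)}+1$ is the multiplicity of $g$.
A \textit{real Milnor fiber} $F$ of $g$ is the intersection of $g^{-1}(\delta)$ with a small closed ball, where $\delta\ne0$ is real and much smaller than the radius.

\begin{thm}[The local Petrovskii inequality]
For either sign of $\delta$,
$$|\chi(F)-1|\le\Pi\Bigl(\mu^{(1)},\ \frac{\mu^{(2)}}{\mu^{(1)}},\ \frac{\mu^{(3)}}{\mu^{(2)}}\Bigr)\le\frac{3(\mu^{(3)})^{2/3}+1}{4}.$$
\end{thm}
\begin{proof}
Khimshiashvili's formula \cite{Khi} gives $\chi(F)=1\pm\deg\nabla g$.
By \cite{T1} the mixed multiplicities of the Jacobian ideal are $e_i=\mu^{(i)}$.
Apply Theorem~\ref{thm:deg} to $\nabla g$.
\end{proof}

Suppose that $g$ is a form of degree $2k$ defining a non-singular curve.
Then $\mu^{(i)}=(2k-1)^i$, and the bound is $3k^2-3k+1$.
For a suitable sign of $\delta$, the fiber $F$ has the homotopy type of a double cover of the orientable one of the two regions $\{\pm g>0\}$ in $\R\mathbb{P}^2$.
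So $\chi(F)=2(P-N)$, where $P$ and $N$ are the numbers of even and odd ovals.
We recover Petrovskii's inequality \cite{P}
$$|2(P-N)-1|\le3k^2-3k+1 .$$

\section{Appendix}
We state here two results used above, and prove the lemma on signatures needed in section 4.

\begin{thm}[\cite{EL}, \cite{Khi}]\label{thm:ELK}
Let $f\colon(\R^n,0)\to(\R^n,0)$ be a finite analytic germ, and let $Q_\R$ be its real local algebra.
The Jacobian determinant of $f$ is non-zero in $Q_\R$.
If $\phi\colon Q_\R\to\R$ is a linear functional that is positive on it, then $(u,v)\mapsto\phi(uv)$ is a non-degenerate symmetric form of signature $\deg f$.
\end{thm}

\begin{thm}[Grauert--M\"ulich, see {\cite[Chapter II, \S2]{OSS}}]\label{thm:GM}
A semistable vector bundle of rank two and degree $-\eps$ on the complex projective plane, where $\eps\in\{0,1\}$, restricts to $\cO\oplus\cO(-\eps)$ on a general line.
\end{thm}

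The last lemma is a standard form of the argument with isotropic ideals in \cite{EL}.

\begin{lem}\label{lem:sign}
Let $V$ be a finite-dimensional real vector space with a non-degenerate symmetric form, and let $T$ be a nilpotent self-adjoint endomorphism of $V$.
Then the signature of $V$ is at most $\dim V/TV$ in absolute value.
\end{lem}
\begin{proof}
Let $W$ be maximal among the $T$-stable totally isotropic subspaces.
The form induced on $V_0=W^\perp/W$ is non-degenerate and has the same signature as $V$.

Suppose that $T$ acts non-trivially on $V_0$, and choose $j\ge1$ with $T^jV_0\ne0$ and $T^{j+1}V_0=0$.
Then $T^jV_0$ is $T$-stable, and it is totally isotropic because $2j\ge j+1$.
This contradicts the maximality of $W$.
Hence $TW^\perp\subset W$, and
$$\dim V_0\le\dim W^\perp/TW^\perp=\dim\ker(T|_{W^\perp})\le\dim\ker T=\dim V/TV .\qedhere$$
\end{proof}

\end{document}
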